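\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\inv}{^{-1}}
\newcommand{\maps}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\Homeo}{{\sf Homeo}}
\newcommand{\Map}{{\sf Map}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\rank}{{\rm rank}\,}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\title{Quasi-isometry Types of Homeomorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a closed manifold $M$, we study what the quasi-isometry type of the Polish group $\Homeo_0(M)$ remembers about $M$. For a large class of high-dimensional manifolds, we prove that it determines the fundamental group of $\Homeo_0(M)$ up to finitely generated groups, after inverting $2$. As a consequence, in every dimension $n\geqslant 11$ there are infinitely many closed manifolds with fundamental group $\Z$ whose homeomorphism groups are pairwise non-quasi-isometric. A quantitative form of the argument recovers the growth of $\pi_1(M)$ from $\Homeo_0(M)$ for certain connected sums. We also show that $\Homeo_0(T^n)$ is not coarsely simply connected for $n\geqslant 11$, and that the quasi-isometry type can change when a $3$-manifold is replaced by a double cover.
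\end{abstract}

\section{Introduction}
The identity component $\Homeo_0(M)$ of the homeomorphism group of a closed manifold $M$ has a canonical quasi-isometry type, which K.~Mann and C.~Rosendal \cite{MR} identified with that of the fragmentation metric. For surfaces, E.~Militon \cite{Mil} related this metric to displacement in the universal cover, and C.~P\'erez Estrada and Rosendal \cite{PR} recently used his result to compute the Roelcke coarse structure. In higher dimensions, it is difficult even to tell two of these groups apart, because they are so large. If $\dim M\geqslant 2$ and $\pi_1(M)$ has an undistorted infinite cyclic subgroup, then every separable metric space embeds quasi-isometrically into $\Homeo_0(M)$ \cite{MR}. Any two such groups therefore embed into each other, and no invariant that is monotone under embeddings can separate them. We know of no earlier example of two closed manifolds of dimension at least three, both with infinite fundamental group, whose homeomorphism groups are not quasi-isometric. Two basic questions thus present themselves.

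\begin{question}\label{q1}
Is the quasi-isometry type of $\Homeo_0(M)$ determined by the dimension and the fundamental group of $M$?
\end{question}

\begin{question}\label{q2}
When $\pi_1(M)$ is infinite, does the quasi-isometry type of $\Homeo_0(M)$ retain any information about the large-scale geometry of $\pi_1(M)$?
\end{question}

We approach both through quotients. The subject of \cite{PR} is the coarse structure of a quotient group, and in the principal example there the kernel is countable and discrete. Now $\Homeo_0(M)$ is itself a quotient of this kind, namely, of its universal covering group by the central subgroup $\pi_1(\Homeo_0(M))$. One may therefore ask how much of the kernel is visible in the quotient.

\begin{question}\label{q3}
What does the left coarse structure of a connected Polish group $G$ remember about its fundamental group $\pi_1(G)$?
\end{question}

For Lie groups the answer is very little, since every compact group is quasi-isometric to a point. However, the fundamental group of a Lie group is finitely generated, and it turns out that what is lost is generated by loops of bounded length. In Theorem \ref{thm:general} we show that, for locally contractible, locally bounded groups, all the rest of $\pi_1(G)$ is a coarse invariant. To apply this to homeomorphism groups, one must understand their loops of bounded length. We do so for the following class of manifolds.

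\begin{definition}
A closed connected oriented smooth manifold $M$ is {\em admissible} if $\dim M\geqslant 11$, $\pi_2(M)=\pi_3(M)=0$, and $\pi_1(M)$ has a finite classifying space and is hyperbolic, {\rm CAT(0)} or virtually polycyclic.
\end{definition}

In dimensions $n\geqslant 11$, this includes $S^1\times S^{n-1}$, nilmanifolds, oriented nonpositively curved manifolds, and their connected sums with closed $3$-connected smooth manifolds. For an abelian group $A$, we write $A[\frac1m]=A\otimes \Z[\frac 1m]$. Our first main result answers Question \ref{q3} for these manifolds, away from the prime $2$.

\begin{theorem}\label{thm:main}
Let $M$ and $M'$ be admissible manifolds such that $\Homeo_0(M)$ and $\Homeo_0(M')$ are coarsely equivalent. Then there are finitely generated subgroups $B$ and $B'$ of their fundamental groups for which
$$
\Big(\pi_1\big(\Homeo_0(M)\big)/B\Big)\big[\tfrac12\big]\;\cong\;\Big(\pi_1\big(\Homeo_0(M')\big)/B'\Big)\big[\tfrac12\big].
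$$
\end{theorem}

Note that the coarse equivalence is not assumed to be continuous or to respect multiplication. Theorem \ref{thm:main} allows us to read off torsion in the homology of $M$ from the geometry of its homeomorphism group, and this gives a negative answer to Question \ref{q1}.

\begin{theorem}\label{thm:torsion}
For every $n\geqslant 11$ and every odd prime $\ell$, there is a closed $3$-connected smooth $n$-manifold $F_\ell$, having the rational homology of $S^n$, such that the following holds. If $N$ is $S^1\times S^{n-1}$ or any aspherical admissible $n$-manifold, then the groups
$$
\Homeo_0(N\# F_\ell),\qquad \ell=3,5,7,11,\ldots,
$$
are pairwise non-quasi-isometric.
\end{theorem}

So there are infinitely many quasi-isometry types even when the dimension is fixed and the fundamental group is $\Z$. By also keeping track of the lengths of loops, we obtain a positive answer to Question \ref{q2}.

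\begin{theorem}\label{thm:growth}
Let $N$ and $N'$ be aspherical admissible manifolds of dimensions $2p+1$ and $2p'+1$. If
$$
\Homeo_0\big(N\#(S^p\times S^{p+1})\big)\qquad\text{and}\qquad \Homeo_0\big(N'\#(S^{p'}\times S^{p'+1})\big)
$$
are quasi-isometric, then $\pi_1(N)$ and $\pi_1(N')$ have equivalent growth functions.
\end{theorem}

For instance, if $N$ is a torus, the quasi-isometry type determines its dimension and distinguishes it from every hyperbolic manifold. Our final result concerns more familiar manifolds. Here the invariant is simply whether the loops of some bounded length generate the whole fundamental group, which is equivalent to coarse simple connectedness.

\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item For $n\geqslant 11$, the group $\Homeo_0(T^n)$ is not coarsely simply connected. In particular, it is quasi-isometric neither to a Banach space nor to $\Homeo_0(S)$ for a closed surface $S$.
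\item The group $\Homeo_0(T^3\# T^3)$ is coarsely simply connected, whereas $\Homeo_0(T^3\#T^3\#T^3)$ is not. Hence the quasi-isometry type of $\Homeo_0(M)$ is not preserved by passing to a finite cover of $M$.
\end{enumerate}
\end{theorem}

Several of our tools have a history. Fundamental groups of Rips complexes are standard in the theory of compactly presented groups \cite{CH}. Closely related constructions underlie the covering theory of Berestovskii and Plaut \cite{BP}, Bowditch's continuum of quasi-isometry types \cite{Bow} and the work of Delabie and Khukhro on box spaces \cite{DK}, and Theorem \ref{thm:general} adapts this circle of ideas to Polish groups. That automorphism groups of manifolds may have infinitely generated homotopy groups goes back to Hatcher and Wagoner \cite{HW}, Hsiang and Sharpe \cite{HS} and, in dimension three, McCullough \cite{McC}. The explicit loops that we use are the barbell families of Budney and Gabai \cite{BG}. Our contribution is to estimate from both sides the lengths of loops in the word metric, which turns these phenomena into quasi-isometry invariants. The results that we need from surgery and pseudoisotopy theory are stated in Section \ref{sec:loops}.


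\section{Background on coarse spaces and Rips complexes}
We follow the terminology of \cite{Ros}. A subset of a topological group $G$ is {\em bounded} if it has finite diameter in every continuous left-invariant pseudometric, and $G$ is {\em locally bounded} if it has a bounded identity neighbourhood. If $G$ is connected and Polish and $V$ is a bounded symmetric identity neighbourhood, then the left coarse structure $\mathcal E_L(G)$ is induced by the word metric
$$
d_V(g,f)=\min\{k\geqslant 0\mid g\inv f\in V^k\}.
$$
This is the path metric of a connected graph. Controlled maps between such groups are therefore Lipschitz, and coarse equivalences are the same as quasi-isometries.

\begin{definition}
For a metric space $X$ and an integer $r\geqslant 1$, the {\em Rips complex} $P_r(X)$ is the abstract simplicial complex whose simplices are the nonempty finite subsets of $X$ of diameter at most $r$. A connected graph $X$ is {\em coarsely simply connected} if, for every $r$, there is an $s\geqslant r$ such that $\pi_1(P_r(X))\to\pi_1(P_s(X))$ is trivial.
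\end{definition}

A $C$-Lipschitz map $X\to Y$ induces simplicial maps $P_r(X)\to P_s(Y)$ for all $s\geqslant Cr$. Together with the next lemma, this shows that coarse simple connectedness is a quasi-isometry invariant.

\begin{lemma}\label{lem:contiguous}
If $X\maps f X$ moves every point by at most $C$ and $s\geqslant r+2C$, then $f$ induces a map $P_r(X)\to P_s(X)$ homotopic to the inclusion.
\end{lemma}

\begin{proof}
For every simplex $\sigma$ of $P_r(X)$, the set $\sigma\cup f[\sigma]$ is a simplex of $P_s(X)$. So the two maps are contiguous.
\end{proof}


\section{The fundamental group of a Polish group}
Throughout this section, $G$ is a connected, locally contractible, locally bounded Polish group. Let
$$
1\longrightarrow A\longrightarrow \widetilde G\maps\pi G\longrightarrow 1
$$
be its universal covering, so that $A=\pi_1(G)$ is central in $\widetilde G$. Fix a symmetric, open, path-connected identity neighbourhood $W\subseteq \widetilde G$ for which $V=\pi[W]$ is bounded. We equip $\widetilde G$ and $G$ with the word metrics $d_W$ and $d_V$ and set
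$$
A_r=\langle A\cap W^r\rangle .
$$
Thus $A_1\leqslant A_2\leqslant\ldots$ is a sequence of subgroups with union $A$. One should think of $A_r$ as generated by the loops of length at most $r$.

\begin{lemma}\label{lem:cover}
The complex $P_r(\widetilde G)$ is simply connected for every $r\geqslant 1$.
\end{lemma}

\begin{proof}
The vertices on a geodesic of length at most $r$ span a simplex, so every edge loop is homotopic to one whose edges have the form $(g,gw)$ with $w\in W$. Replace each such edge by a continuous path from $g$ to $gw$ inside $gW$. The resulting loop extends to a continuous map $D^2\to \widetilde G$. By uniform continuity, the restriction of this map to the vertices of a sufficiently fine triangulation defines a simplicial map $D^2\to P_1(\widetilde G)$. On the boundary, the edge $(g,gw)$ has been replaced by an edge path $g=g_0,g_1,\ldots,g_k=gw$ of $P_1(\widetilde G)$ contained in $gW$. The simplices $\{g,g_i,g_{i+1}\}$ provide a homotopy from this path back to the edge.
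\end{proof}

\begin{lemma}\label{lem:rips}
For $r\geqslant 1$, there are isomorphisms
$$
\pi_1\big(P_r(G)\big)\;\cong\; H_1\big(P_r(G)\big)\;\cong\; A/A_{3r}
$$
under which the inclusions $P_r(G)\subseteq P_s(G)$ induce the natural projections.
\end{lemma}

\begin{proof}
For $a\in A$, let $\kappa(a)\in\pi_1(P_r(G),1)$ be the projection of an edge path in $P_r(\widetilde G)$ from $1$ to $a$. By Lemma \ref{lem:cover}, this is a well-defined homomorphism, and it is compatible with increasing $r$. Since $\pi[W^r]=V^r$, every edge loop lifts to an edge path, whence $\kappa$ is surjective. If $a=s_1s_2s_3\in A$ with $s_i\in W^r$, then $\kappa(a)$ is the boundary of the simplex $\{1,\pi(s_1),\pi(s_1s_2)\}$. So $A_{3r}\leqslant \ker\kappa$.

Conversely, given an edge loop $1=g_0,g_1,\ldots,g_m=1$ in $P_r(G)$, choose $s_i\in W^r$ with $\pi(s_i)=g_{i-1}\inv g_i$ and consider $s_1\cdots s_m\in A$. Another choice of $s_i$ changes this product by a central element of $A\cap W^{2r}$. Pushing the loop across a $2$-simplex changes it by an element of $A\cap W^{3r}$. We thus get a homomorphism $\pi_1(P_r(G),1)\to A/A_{3r}$ whose composition with $\kappa$ is the projection. Hence $\ker \kappa=A_{3r}$. As $A$ is abelian, $\pi_1$ and $H_1$ agree.
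\end{proof}

\begin{corollary}\label{cor:csc}
The group $G$ is coarsely simply connected if and only if $A=A_r$ for some $r$. This holds in particular when $\pi_1(G)$ is finitely generated.
\end{corollary}

\begin{theorem}\label{thm:general}
Let $G$ and $G'$ be coarsely equivalent, connected, locally contractible, locally bounded Polish groups, with fundamental groups $A$ and $A'$ filtered as above. Then there are an integer $K$, subgroups $B\leqslant A_K$ and $B'\leqslant A'_K$, and an isomorphism $A/B\maps\Phi A'/B'$ such that
$$
\Phi[A_r/B]\subseteq A'_{Kr}/B'\qquad\&\qquad \Phi\inv[A'_r/B']\subseteq A_{Kr}/B
$$
for all $r\geqslant K$.
\end{theorem}

\begin{proof}
Choose an integer $C\geqslant 1$ and $C$-Lipschitz maps $G\maps fG'$ and $G'\maps {f'}G$ such that $f'f$ and $ff'$ move points by at most $C$. Passing to first homology in Lemma \ref{lem:rips}, we obtain homomorphisms
$$
A/A_{3r}\maps{f_*}A'/A'_{3s}\qquad\&\qquad A'/A'_{3r}\maps{f'_*}A/A_{3s}
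$$
for all $s\geqslant Cr$, and these commute with the projections. Put $t=C^2+2C$ and $B'=A'_{3t}$, and let $\phi$ be the composition $A\to A/A_3\maps{f_*}A'/B'$.

By Lemma \ref{lem:contiguous}, the composition $A'/A'_3\maps{f'_*}A/A_{3C}\maps{f_*}A'/B'$ is the projection. Its second factor has the same image as $\phi$, so $\phi$ is surjective. Now let $r\geqslant t$. The composition $A\maps\phi A'/B'\to A'/A'_{3Cr}$ factors through $A/A_{3r}$, which gives
$$
\phi[A_{3r}]\subseteq A'_{3Cr}/B'.
$$
Also, by Lemma \ref{lem:contiguous} again, $A\maps\phi A'/B'\to A'/A'_{3r}\maps{f'_*}A/A_{3Cr}$ is the projection, which gives
$$
\phi\inv[A'_{3r}/B']\subseteq A_{3Cr}.
$$
In particular, $B=\ker\phi$ is contained in $A_{3Ct}$. We may thus take $K=3Ct$ and let $\Phi$ be induced by $\phi$.
\end{proof}


\section{Loops of bounded length in homeomorphism groups}\label{sec:loops}
Let $M$ be a closed connected Riemannian $n$-manifold with universal cover $\widetilde M$ and deck group $\Gamma$. Fix $x_0\in \widetilde M$ and put
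$$
|\gamma|=d(x_0,\gamma x_0)\qquad\&\qquad \beta(r)=\#\{\gamma\in\Gamma\mid |\gamma|\leqslant r\}.
$$
By the \v Svarc--Milnor lemma, $|\cdot|$ is comparable to word length and $\beta$ represents the growth of $\Gamma$.

The group $G=\Homeo_0(M)$ is locally contractible \cite{EK} and locally bounded \cite{MR}. So we can choose $0<\eta<1$, smaller than the injectivity radius, such that
$$
O=\big\{h\in G\;\big|\; \sup_{x}d(h(x),x)<\eta\big\}
$$
is bounded and every loop in $O$ is null-homotopic in $G$. Elements of $\widetilde G$ are homotopy classes of isotopies starting at the identity. We let $W$ consist of the classes of isotopies that stay inside $O$. Observe that an isotopy supported in a set of diameter less than $\eta$ represents an element of $W$.

Let $\mathcal M$ be the space of continuous $\Gamma$-equivariant maps $\widetilde M\to\widetilde M$ and set
$$
\Pi=\pi_1(\mathcal M,{\sf id}).
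$$
This group is abelian, as $\mathcal M$ is a topological monoid. The {\em displacement} of a path $(h_t)$ in $\mathcal M$ is $\sup_{t,x}d(h_t(x),x)$. Every isotopy of $M$ from the identity lifts to a path in $\mathcal M$ from the identity, and every element of $W^r$ is represented by an isotopy whose lift has displacement at most $r$.

The lift of a loop $a\in A=\pi_1(G)$ ends at a central deck transformation $z(a)$. Letting $A^0$ be the kernel of the homomorphism $A\maps z\Gamma$, we get a homomorphism
$$
A^0\maps\iota\Pi.
$$
If $a\in A\cap W^r$, then $|z(a)|\leqslant r$, and two such elements with the same value of $z$ differ by an element of $A^0\cap W^{2r}$. Therefore,
\begin{equation}\label{eq:centre}
A_r\text{ is generated by }A^0\cap W^{2r}\cap A_r\text{ and at most }\beta(r)\text{ further elements.}
\end{equation}

\begin{proposition}\label{prop:fg}
For every $r$, the loops of displacement at most $r$ generate a finitely generated subgroup of $\Pi$. Consequently, the image of $A_r$ in $\pi_1\big(\Map(M,M),{\sf id}\big)$ is finitely generated.
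\end{proposition}

\begin{proof}
Triangulate $M$ and lift the triangulation. For a simplex $\sigma$ of $\widetilde M$, let $N_\sigma$ be the union of the closed simplices meeting the closed $r$-neighbourhood of $\sigma$. This is a finite connected complex. For each $\sigma$, attach finitely many $2$-cells to $N_\sigma$ so as to kill its fundamental group, and do this equivariantly in $\sigma$. The result is a free $\Gamma$-complex $X\supseteq \widetilde M$. Because $\widetilde M$ is simply connected, there is an equivariant retraction $X\maps\rho\widetilde M$.

Let $K_\sigma$ be the union of $N_\sigma$ with the cells attached for $\sigma$ and for all of its faces. Then $K_\sigma$ is finite and simply connected, and $K_\tau\subseteq K_\sigma$ whenever $\tau\subseteq \sigma$. Consider the space $\mathcal S$ of equivariant maps $\widetilde M\maps f X$ such that $f[\sigma]\subseteq K_\sigma$ for all $\sigma$, based at the inclusion. Every loop of displacement at most $r$ lies in $\mathcal S$. Its class is therefore in the image of $\pi_1(\mathcal S)\maps{\rho_*}\Pi$.

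Building up $\widetilde M$ one orbit of simplices at a time exhibits $\mathcal S$ as the top of a finite tower of fibrations. The fibre corresponding to a $k$-simplex $\sigma$ is the space of maps $\sigma\to K_\sigma$ extending the inclusion of $\partial\sigma$. Its fundamental group is $\pi_{k+1}(K_\sigma)$, which is finitely generated and abelian by Serre's finiteness theorem. It follows by induction that $\pi_1(\mathcal S)$ is polycyclic, so every subgroup of its image in $\Pi$ is finitely generated. The last assertion now follows from \eqref{eq:centre}.
\end{proof}

It remains to control the kernel of $\iota$. For a compact manifold $X$, let $C(X)$ be the space of topological {\em concordances}, that is, of homeomorphisms of $X\times I$ fixing $X\times\{0\}\cup\partial X\times I$ pointwise. Let also $\Homeo^{\rm bl}(M)$ be the group of block homeomorphisms and $\Wh_j(X)$ the $j$-th homotopy group of the topological Whitehead spectrum, which is a homotopy functor of $X$. We shall use the following four results.

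\begin{enumerate}
\item[(F1)] There is a first quadrant spectral sequence
$$
E^1_{pq}=\pi_qC(M\times I^p)\;\Longrightarrow\;\pi_{p+q+1}\big(\Homeo^{\rm bl}(M)/\Homeo(M)\big).
$$
In the stable range, $E^2_{pq}=H_p\big(\Z/2;\pi_qC(M)\big)$ for the duality involution. The resulting map $\pi_1C(M)\to E^\infty_{01}\to\pi_1\Homeo(M)$ is given by restriction to $M\times\{1\}$ \cite[\S2]{Hat}.

\item[(F2)] If $X$ is a compact smooth manifold of dimension at least $11$, then $q=0,1$ are in the stable range and $\pi_qC(X)\cong \Wh_{q+2}(X)$, naturally for codimension zero embeddings \cite{Igu}, \cite[Theorem 0.1 and \S1.4]{WJR}. A $4$-connected map induces isomorphisms on $\Wh_j$ for $j\leqslant 3$ \cite{Wal}.

\item[(F3)] The groups $\Wh_j$ of a point vanish. The groups $\Wh_j(S^1)$ vanish for $j\leqslant 1$ and are nonzero $\F_2$-vector spaces for $j=2,3$ \cite[Theorem 1]{Hes}, \cite[\S1]{ELPUW}.

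\item[(F4)] Let $\Gamma$ be torsion-free and hyperbolic, CAT(0) or virtually polycyclic. Then $\Gamma$ satisfies the Farrell--Jones conjecture for the Whitehead spectrum, meaning that $\Wh_*(B\Gamma)$ is the equivariant homology, with coefficients in $\Wh$, of the classifying space for the family of cyclic subgroups \cite[Theorem 1.1 and \S3]{ELPUW}. Also, the surgery groups are given by $L^s_*(\Z\Gamma)\cong H_*\big(B\Gamma;\mathbf L(\Z)\big)$ \cite{BL,BFL}.
\end{enumerate}

\begin{lemma}\label{lem:conc}
If $M$ is admissible, then $\pi_0C(M\times I^p)$ and $\pi_1C(M\times I^p)$ are annihilated by $4$ for all $p\geqslant0$.
\end{lemma}

\begin{proof}
Since $\pi_2(M)=\pi_3(M)=0$, the map $M\to B\Gamma$ is $4$-connected. By (F2), the groups in question are thus $\Wh_2(B\Gamma)$ and $\Wh_3(B\Gamma)$. The group $\Gamma$ is torsion-free, because it has a finite classifying space. By (F4), these groups are therefore computed by an equivariant Atiyah--Hirzebruch spectral sequence whose $j$-th row consists of subquotients of direct sums of copies of $\Wh_j(S^1)$. By (F3), only the rows $j=2,3$ contribute, and both are annihilated by $2$.
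\end{proof}

\begin{proposition}\label{prop:kernel}
If $M$ is admissible, then $(\ker\iota)[\frac12]$ is a finitely generated $\Z[\frac12]$-module.
\end{proposition}

\begin{proof}
The kernel of $\iota$ is contained in the kernel of the composition
$$
\pi_1\Homeo(M)\longrightarrow\pi_1\Homeo^{\rm bl}(M)\longrightarrow \pi_1\big(\Map(M,M),{\sf id}\big).
$$
The kernel of the first map is a quotient of $\pi_2\big(\Homeo^{\rm bl}(M)/\Homeo(M)\big)$, which is annihilated by $16$ according to (F1) and Lemma \ref{lem:conc}. The kernel of the second map is a quotient of the simple structure group $\mathcal S_\partial(M\times D^2)$. This sits in the surgery exact sequence of groups \cite{KS}
$$
L^s_{n+3}(\Z\Gamma)\longrightarrow \mathcal S_\partial(M\times D^2)\longrightarrow\big[(M\times D^2)/\partial,\;{\rm G/Top}\big].
$$
The left-hand term is finitely generated abelian by (F4), since $B\Gamma$ is a finite complex. So is the right-hand term, since the homotopy groups of ${\rm G/Top}$ are finitely generated. The proposition follows.
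\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:centre} and Propositions \ref{prop:fg} and \ref{prop:kernel}, each $A_r[\frac12]$ is a finitely generated module over the Noetherian ring $\Z[\frac12]$, and the same holds for $M'$. So, if $B$ and $B'$ are the subgroups given by Theorem \ref{thm:general}, then $B[\frac12]$ and $B'[\frac12]$ are finitely generated. We may therefore replace $B$ and $B'$ by finitely generated subgroups without changing the quotients after inverting $2$.
\end{proof}


\section{Barbell loops}
We now construct loops of homeomorphisms and estimate their lengths. They will be detected by their action on homology with coefficients in a field $k$. A loop in $\mathcal M$ is a map $S^1\times\widetilde M\maps h\widetilde M$, and its class $a\in \Pi$ determines the {\em sweep}
$$
H_j(\widetilde M)\maps{\sigma_a}H_{j+1}(\widetilde M),\qquad \sigma_a(x)=h_*\big([S^1]\times x\big).
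$$
The sweep is $\Gamma$-equivariant and additive in $a$. Similarly, a loop $\lambda$ of homeomorphisms of a compact manifold $Y$ fixing $\partial Y$ pointwise has a {\em variation}
$$
H_j(Y,\partial Y)\maps{\rm var}H_{j+1}(Y),\qquad {\rm var}[c]=\big[(\lambda_\#-{\rm pr}_\#)(S^1\times c)\big],
$$
where ${\rm pr}$ is the projection onto $Y$. Given a codimension zero embedding $Y\maps eM$, extension by the identity produces a class $e_*\lambda\in A^0$. If $Y$ is simply connected, excision shows that the sweep of this class is
\begin{equation}\label{eq:sweep}
\sigma(x)=\sum_{Y'}{\rm var}(x|_{Y'}).
\end{equation}
Here $Y'$ ranges over the lifts of $e[Y]$ and $x|_{Y'}$ is the image of $x$ in $H_j(Y',\partial Y')$.

Fix integers $u,v\geqslant 2$ with $u+v=n+1$. The associated {\em barbell} is the boundary connected sum
$$
Y=(S^u\times D^{n-u})\;\natural\;(S^v\times D^{n-v}),
$$
with core spheres $S=S^u\times\{0\}$ and $S'=S^v\times \{0\}$. Let $D$ and $D'$ be normal discs to $S$ and $S'$, of dimensions $v-1$ and $u-1$ respectively. The following loop is a barbell family in the sense of \cite{BG}. We include a construction, since we need its variation.

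\begin{lemma}\label{lem:barbell}
There is a loop $\lambda$ of diffeomorphisms of $Y$, supported in the interior, such that ${\rm var}[D]\cdot[D']=\pm1$. Thus ${\rm var}[D]=\pm[S']$, up to adding a multiple of $[S]$ when $u=v$.
\end{lemma}

\begin{proof}
Write points of the cube $J=[-3,3]^n$ as $(x,y,z)\in \R^{v-2}\times\R^{u-2}\times\R^3$. Put $z_0=(1,0,0)$ and consider the discs
$$
P=\{y=0,\;z=0\}\qquad\&\qquad Q=\{x=0,\;z=z_0\}
$$
in $J$, of codimensions $u+1$ and $v+1$. The hyperplane on which the first coordinate of $z$ equals $\frac12$ cuts $J$ into two boxes, each containing one of these discs in standard position. We can therefore identify $Y$ with the complement in $J$ of the open $\frac1{10}$-neighbourhood of $P\cup Q$. The spheres $S$ and $S'$ become meridians of $P$ and $Q$, while $D$ and $D'$ become the intersections of $Y$ with
$$
\Delta=\{y=0,\;z=tz_0,\;t\leqslant 0\}\qquad\&\qquad \Delta'=\{x=0,\;z=tz_0,\;t\geqslant 1\}.
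$$

Let $\varphi$ be a smooth map from $D^2$ onto the unit sphere centred at $z_0$ that sends $\partial D^2$ to $0$ and takes the value $2z_0$ exactly once, at a regular point. Let also $\R^{v-2}\maps\chi[0,1]$ be smooth, equal to $1$ for $|x|\leqslant 1$ and to $0$ for $|x|\geqslant 2$. Denote by $\nu P$ and $\nu Q$ the closed $\frac15$-neighbourhoods of $P$ and $Q$. For $s\in D^2$, the formula
$$
j_s(x,y,z)=\big(x,y,z+\chi(x)\varphi(s)\big)
$$
defines an embedding of $\nu P$ into $J\setminus \nu Q$. It agrees with the inclusion near $\partial J$, and everywhere if $s\in\partial D^2$. By parametrised isotopy extension, there is a family $(h_s)_{s\in D^2}$ of diffeomorphisms of $J$ extending the $j_s$, equal to the identity on $\nu Q$ and near $\partial J$, with $h_{s_0}={\sf id}$ at a base point $s_0\in \partial D^2$. For $s\in \partial D^2$, the map $h_s$ is also the identity on $\nu P$. These maps therefore restrict to a loop $\lambda$ on $Y$.

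View $h$ as a map $D^2\times J\to J$. The chain $(h_\#-{\rm pr}_\#)(D^2\times\Delta)$ avoids $Q$, and its boundary shows that, in $J\setminus Q$, the class ${\rm var}[D]$ is represented by $\pm(h_\#-{\rm pr}_\#)(D^2\times P)$. Now $P$ is disjoint from $\Delta'$. On the other hand, $h_s(x,0,0)=(x,0,\chi(x)\varphi(s))$ lies in $\Delta'$ only when $x=0$ and $\varphi(s)=2z_0$. This is a single transverse intersection, whence ${\rm var}[D]\cdot[D']=\pm1$.
\end{proof}

The bar of a barbell can be made to follow any element of $\Gamma$. The next lemma shows that the cost of doing so is linear.

\begin{lemma}\label{lem:tube}
Let $m\geqslant 2$ and suppose that $(0,m)\times \R^{n-1}$ is embedded as an open subset of $M$ so that each piece $(j-1,j+1)\times\R^{n-1}$, for $j=1,\ldots,m-1$, has diameter less than $\eta$. Then every isotopy from the identity supported in a compact subset of $(0,m)\times \R^{n-1}$ represents an element of $W^{2m}$.
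\end{lemma}

\begin{proof}
For $j\geqslant 2$, a compact subset of $(0,j+1)\times\R^{n-1}$ can be moved into $(0,j)\times \R^{n-1}$ by an isotopy compactly supported in $(j-1,j+1)\times\R^{n-1}$, and thus by an element of $W$. So conjugation by an element of $W^{m-2}$ moves the support of the given isotopy into $(0,2)\times\R^{n-1}$. The conjugate belongs to $W$.
\end{proof}

Now suppose that $M=N\# F$, where $N$ and $F$ are closed connected oriented smooth $n$-manifolds and $F$ is simply connected. Assume that $F$ contains disjoint embedded spheres $S$ and $S'$, of dimensions $u,v\leqslant n-2$ with $u+v=n+1$, which have trivial normal bundles and are nonzero in $H_*(F;k)$. We take them to lie in the punctured summand $F^\circ\subseteq M$, and we identify $F^\circ$ with one of its lifts to $\widetilde M$. By Poincar\'e duality, there are $x\in H_{v-1}(F^\circ;k)$ and $y\in H_{u-1}(F^\circ;k)$ with $x\cdot [S]=[S']\cdot y=1$. Define a homomorphism
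$$
\Pi\maps w k[\Gamma],\qquad w(a)=\sum_{\gamma\in \Gamma}\big(\sigma_a(x)\cdot\gamma y\big)\,\gamma.
$$
For $a\in A^0$, we abbreviate $w(\iota(a))$ to $w(a)$.

\begin{proposition}\label{prop:barbell}
In this setting, there is a constant $c$ with the following properties.
\begin{enumerate}
\item If $a\in A^0\cap W^r$, then $w(a)$ is supported on $\{\gamma\mid|\gamma|\leqslant r+c\}$.
\item If $\gamma^2\neq1$ and $|\gamma|\leqslant r$, there is an $a_\gamma\in A^0\cap W^{cr+c}$ such that $w(a_\gamma)$ is supported on $\{\gamma,1,\gamma\inv\}$ and has coefficient $\pm1$ at $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), note that $\sigma_a(x)$ is carried by the $r$-neighbourhood of the compact set $F^\circ$, while $\gamma y$ is carried by $\gamma F^\circ$.

For (2), write the barbell $Y$ as the union of $S^u\times D^{n-u}$, $S^v\times D^{n-v}$ and a $1$-handle $H=[0,3]\times D^{n-1}$. We first fix an orientation-preserving embedding into $F^\circ$ of the complement of $(1,2)\times D^{n-1}$ in $Y$. We choose it to take the core spheres to $S$ and $S'$ and each of the two remaining ends of $H$ to a set of diameter less than $\eta/4$. Since the spheres have codimension at least two, the fundamental group of the complement of the image surjects onto $\Gamma$. The two ends can thus be joined in this complement by an embedded arc whose length is bounded by a fixed affine function of $|\gamma|$ and whose lift runs from the end near $S$ to the end near $\gamma S'$. Sending the middle of $H$ to a sufficiently thin tube around this arc, we obtain an embedding $Y\maps{e_\gamma}M$. The image of the interior of $H$ then satisfies the hypothesis of Lemma \ref{lem:tube}, with $m$ bounded by a fixed affine function of $|\gamma|$. Set $a_\gamma=(e_\gamma)_*\lambda$, where $\lambda$ is given by Lemma \ref{lem:barbell}.

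By the fragmentation lemma for smooth isotopies \cite[Chapter 2]{Ban}, we can write $\lambda$ once and for all as a finite product of isotopies, each compactly supported either in the interior of $H$ or in the interior of $Y\setminus([1,2]\times D^{n-1})$. Under $e_\gamma$, the factors of the second kind give elements of $\widetilde G$ that do not depend on $\gamma$. The factors of the first kind give elements of $W^{2m}$. Hence $a_\gamma\in W^{cr+c}$ for a suitable constant $c$.

Finally, we compute the sweep of $x$ from \eqref{eq:sweep}. The lifts of $e_\gamma[Y]$ are barbells $Y_g$, for $g\in \Gamma$, with core spheres $gS$ and $g\gamma S'$. By duality, the class $x|_{Y_g}$ is determined by the intersection numbers of $x$ with the core spheres of dimension $u$. As $x$ is carried by $F^\circ$, we have $x|_{Y_1}=\pm[D]$ and $x|_{Y_g}=0$ for $g\notin\{1,\gamma\inv\}$. So the sweep of $x$ is $\pm\gamma[S']$ plus, when $u=v$, a linear combination of $[S]$, $[S']$ and $\gamma\inv[S]$. Since $\gamma\neq 1,\gamma\inv$, intersecting with the translates of $y$ proves (2).
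\end{proof}

In particular, if $\Gamma$ is torsion-free and we select one element $\gamma$ from each pair $\{\gamma,\gamma\inv\}\neq\{1\}$, then the corresponding elements $w(a_\gamma)$ are linearly independent over $k$.


\section{Torsion and growth}
Proposition \ref{prop:barbell} gives lower bounds on $A$. For the matching upper bounds, we use the standard description of $\Pi$ by obstruction theory, as in \cite{Fed}. Namely, let $\Pi^i$ consist of the classes of loops that are stationary on the $(i-1)$-skeleton of $\widetilde M$. Then $\Pi=\Pi^1\geqslant\Pi^2\geqslant\ldots\geqslant \Pi^{n+1}=0$. A loop stationary on the $(i-1)$-skeleton has a difference cocycle with respect to the constant loop, which is an $i$-cocycle of $M$ with local coefficients in $\pi_{i+1}(\widetilde M)$. If this cocycle is a coboundary, the class of the loop belongs to $\Pi^{i+1}$. Consequently,
\begin{equation}\label{eq:federer}
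\Pi^i/\Pi^{i+1}\text{ is a subquotient of }H^i\big(M;\pi_{i+1}(\widetilde M)\big).
\end{equation}

\begin{lemma}\label{lem:moore}
Let $\ell$ be a prime and $4\leqslant j\leqslant n-5$. There is a closed $3$-connected smooth $n$-manifold $E_j$, having the $\Z[\frac1\ell]$-homology of $S^n$, that contains an embedded $j$-sphere with trivial normal bundle and nonzero class in $H_j(E_j;\F_\ell)$.
\end{lemma}

\begin{proof}
In the boundary of $S^j\times D^{n-j+1}$, take $\ell+1$ parallel framed spheres of the form $S^j\times\{{\rm pt}\}$. Attach a $(j+1)$-handle along an oriented ambient connected sum of $\ell$ of them that avoids the last one. The resulting $(n+1)$-manifold $Z$ is homotopy equivalent to the Moore space $S^j\cup_\ell e^{j+1}$. It is therefore $3$-connected and $\Z[\frac1\ell]$-acyclic. By Lefschetz duality, $E_j=\partial Z$ is a $\Z[\frac1\ell]$-homology sphere. Since $Z$ is obtained from a collar on $\partial Z$ by attaching handles of index at least $n-j\geqslant 5$, also $E_j$ is $3$-connected. The last of the parallel spheres lies in $E_j$ and generates $H_j(Z;\F_\ell)$.
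\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Let $F_\ell=E_6\# E_{n-5}$ and $M=N\#F_\ell$. Collapsing the lifts of $F_\ell^\circ$ defines a map $\widetilde M\to\widetilde N$ of simply connected spaces. It is an isomorphism on integral homology in degrees at most $3$ and on $\Z[\frac1\ell]$-homology in all degrees. In particular, $M$ is admissible. We claim that, for an odd prime $q$,
\begin{equation}\label{eq:prime}
A\otimes\F_q\text{ is infinite}\quad\Leftrightarrow\quad q=\ell.
\end{equation}
The left-hand side is unaffected by inverting $2$ and by factoring out a finitely generated subgroup. So the claim and Theorem \ref{thm:main} together prove the result.

The centre of $\Gamma$ is free abelian of finite rank, since $\Gamma$ is torsion-free and abelian subgroups of hyperbolic, CAT(0) and virtually polycyclic groups are finitely generated. Thus $A\cong A^0\oplus\Z^d$ for some $d$, and it suffices to prove \eqref{eq:prime} for $A^0$.

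Apply Proposition \ref{prop:barbell} with $u=6$, $v=n-5$ and $k=\F_\ell$. As $\Gamma$ is infinite and torsion-free, the homomorphism $A^0\maps w\F_\ell[\Gamma]$ has infinite image. So $A^0\otimes \F_\ell$ is infinite.

On the other hand, $\widetilde N$ is either contractible or homotopy equivalent to $S^{n-1}$. Hence each module $\pi_i(\widetilde M)[\frac1\ell]\cong\pi_i(\widetilde N)[\frac1\ell]$ is finitely generated over $\Z[\frac1\ell]$. Because $M$ is a finite complex, \eqref{eq:federer} shows that the same holds for $\Pi[\frac1\ell]$. By Proposition \ref{prop:kernel}, $A^0[\frac1{2\ell}]$ is then finitely generated over $\Z[\frac1{2\ell}]$. So $A^0\otimes\F_q$ is finite for $q\neq2,\ell$.
\end{proof}

For Theorem \ref{thm:growth}, we show that the sweep sees all of $\Pi$ rationally.

\begin{lemma}\label{lem:rational}
Let $N$ be an aspherical admissible manifold of dimension $n=2p+1$ and put $M=N\#(S^p\times S^{p+1})$. Define $\Pi\maps w\Q[\Gamma]$ using two parallel spheres $S,S'$ of the form $\{{\rm pt}\}\times S^{p+1}$. Then $\ker w$ is a torsion group.
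\end{lemma}

\begin{proof}
Since $\widetilde N$ is contractible, $\widetilde M$ is homotopy equivalent to $\bigvee_\Gamma(S^p\vee S^{p+1})$. The modules $H_p(\widetilde M;\Q)$ and $H_{p+1}(\widetilde M;\Q)$ are free over $\Q[\Gamma]$, generated by $x$ and $[S']$ respectively. By the Hilton--Milnor theorem, the rational homotopy of $\widetilde M$ is the free graded Lie algebra on these spheres under the Whitehead product. The generators lie in degrees $p$ and $p+1$ and the products of length two in degrees $2p-1$, $2p$ and $2p+1$. Longer products lie in degrees at least $3p-2$, which exceeds $n+1$ because $p\geqslant5$.

Write $E_i=\pi_{i+1}(\widetilde M)\otimes\Q$. For $i\leqslant n$, this vanishes unless
$$
i\in\{p-1,\;p,\;2p-2,\;2p-1,\;2p\}.
$$
In each of these cases, $E_i$ is a projective $\Q[\Gamma]$-module. Indeed, it is either $\Q[\Gamma]$ or, by graded symmetrisation, a direct summand of the free module $\Q[\Gamma]\otimes_\Q\Q[\Gamma]$. By Poincar\'e duality, $H^i(M;E_i)\cong H_{n-i}(M;E_i)$ is therefore a summand of a direct sum of copies of $H_{n-i}(\widetilde M;\Q)$. The latter vanishes unless $i\in\{p,\,p+1,\,2p+1\}$. Comparing the two lists, we see from \eqref{eq:federer} that $\Pi/\Pi^p$ and $\Pi^{p+1}$ are torsion groups.

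Now suppose that $w(a)=0$. Replacing $a$ by a nonzero multiple, we may represent it by a loop stationary on the $(p-1)$-skeleton, with difference cocycle $c$. On $H_p(\widetilde M)$, the sweep $\sigma_a$ is given, up to sign, by evaluating $c$ and applying the Hurewicz map, which induces an isomorphism $E_p\cong H_{p+1}(\widetilde M;\Q)$. The equation $w(a)=0$ says that $\sigma_a(x)=0$. So the rational class of $c$ lies in the kernel of the evaluation map
$$
H^p(M;E_p)\longrightarrow{\rm Hom}_\Gamma\big(H_p(\widetilde M),E_p\big).
$$
Since $\widetilde M$ is $(p-1)$-connected, this kernel is $H^p(\Gamma;\Q[\Gamma])\cong H_{p+1}(\widetilde N;\Q)=0$. Thus a nonzero multiple of $c$ is a coboundary. A nonzero multiple of $a$ therefore belongs to $\Pi^{p+1}$, and $a$ has finite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $M$ be as in Lemma \ref{lem:rational}, so that $M$ is admissible and $\Gamma=\pi_1(N)$. By that lemma and Proposition \ref{prop:kernel}, the kernel of $A^0\maps w\Q[\Gamma]$ has finite rank. Proposition \ref{prop:barbell} and \eqref{eq:centre} thus give a constant $c$ such that
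\begin{equation}\label{eq:rank}
\rank A_{cr+c}\;\geqslant\;\frac{\beta(r)-1}2\qquad\&\qquad\rank A_r\;\leqslant\;\beta(r)+\beta(2r+c)+c
\end{equation}
for all $r$. After increasing $c$, the same estimates hold for the groups $A'_r$ and the growth function $\beta'$ associated with $N'$. If the two homeomorphism groups are quasi-isometric, Theorem \ref{thm:general} provides a $K$ for which
$$
\rank A_r\;\leqslant\;\rank A_K+\rank A'_{Kr}
$$
whenever $r\geqslant K$. Since $\rank A_K$ is finite, this and \eqref{eq:rank} yield $\beta(r)\leqslant C\beta'(Cr)$ for some constant $C$ and all $r\geqslant 1$. The reverse inequality follows by symmetry.
\end{proof}


\section{Further examples}
We finish by proving Theorem \ref{thm:examples}. For the torus $T^n=\R^n/\Z^n$, the space $\mathcal M$ is contractible and sweeps detect nothing. Instead, we exploit the self-coverings $\mu_q(x)=qx$, which shrink displacement, together with the $2$-torsion that was discarded in Proposition \ref{prop:kernel}.

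\begin{lemma}\label{lem:torus}
Let $n\geqslant 11$ and let $U\subseteq T^n$ be the union of the handles of index at most $4$ in a smooth handle decomposition. There is a loop $\lambda$ of homeomorphisms of $U$, fixing $\partial U$ pointwise, whose class in $\pi_1\Homeo(T^n)$ has order $2$ or $4$.
\end{lemma}

\begin{proof}
We use the spectral sequence (F1). By Hatcher and Wagoner, $\pi_0C(T^n)$ is the $\F_2$-vector space with basis $\Z^n\setminus\{0\}$, and the duality involution is induced by $\gamma\mapsto-\gamma$; see \cite{HW} and \cite[\S\S3--4]{Hat}. This is a free $\F_2[\Z/2]$-module, so $E^2_{20}=0$ and
$$
E^\infty_{01}=H_0\big(\Z/2;\pi_1C(T^n)\big).
$$
The group $L=\pi_1C(T^n)$ is annihilated by $4$, by Lemma \ref{lem:conc}. It is nonzero by (F2) and (F3), because $S^1$ is a retract of $T^n$. Hence $L/2L\neq 0$. An involution $\tau$ of a nonzero $\F_2$-vector space satisfies $(1-\tau)^2=0$ and so has nonzero coinvariants. Therefore $E^\infty_{01}\neq0$.

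By the topological rigidity of $T^n\times D^3$ relative to its boundary \cite{KS}, the group $\pi_2\Homeo^{\rm bl}(T^n)$ embeds into $\pi_2\Map(T^n,T^n)=0$. It follows that $E^\infty_{01}$ embeds into $\pi_1\Homeo(T^n)$. In other words, the restriction map $\pi_1C(T^n)\to\pi_1\Homeo(T^n)$ is nonzero. Finally, the inclusion of $U$ is $4$-connected, so $\pi_1C(U)\to\pi_1C(T^n)$ is onto by (F2). We may thus obtain $\lambda$ by restricting a suitable loop of concordances of $U$ to $U\times\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(1) Give $T^n$ the standard flat metric. If a loop in $A^0$ lifts to the loop $(h_t)$ on $\R^n$, then the maps $x\mapsto \frac1q h_t(qx)$ descend to a loop on $T^n$, which is a lift of the original loop through $\mu_q$. This defines an endomorphism $\tau_q$ of $A^0$, and it divides displacements by $q$. By the choice of $\eta$, it kills every loop of displacement less than $q\eta$.

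Suppose that $\Homeo_0(T^n)$ is coarsely simply connected, so that $A=A_r$ for some $r$ by Corollary \ref{cor:csc}. Subtracting from $a\in A$ the loop of translations by $t\cdot z(a)$, for $t\in[0,1]$, defines a retraction $A\to A^0$. It sends $A\cap W^r$ to classes of loops of displacement at most $2r$, and these classes therefore generate $A^0$. Thus $\tau_q=0$ for all $q>2r/\eta$.

We reach a contradiction by showing that $\tau_q\neq 0$ for every odd $q$. Let $U$ and $\lambda$ be as in Lemma \ref{lem:torus} and let $a\in A^0$ be the class of $\lambda$. The manifold $U$ can be isotoped into an arbitrarily small neighbourhood of a $4$-dimensional spine, and $n\geqslant 2\cdot 4+2$. By general position, every immersion $U\to T^n$ is thus regularly homotopic to an embedding, and regularly homotopic embeddings are isotopic. Choose an embedding $e$ regularly homotopic to $\mu_q|_U$. Lifting the regular homotopy, we see that $e$ has $q^n$ lifts through $\mu_q$. Their images are disjoint, and each lift is regularly homotopic to a translate of the inclusion of $U$. So each lift $e'$ is isotopic to the inclusion, whence $e'_*\lambda=a$. Therefore,
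$$
\tau_q(e_*\lambda)\;=\;\sum_{e'}e'_*\lambda\;=\;q^na\;\neq\;0,
$$
as required. For the last assertion, note that Banach spaces are coarsely simply connected by convexity. So is $\Homeo_0(S)$ for a closed surface $S$, by Corollary \ref{cor:csc}, since its fundamental group is finitely generated \cite{Ham}.

(2) Suppose that $M$ is a connected sum of two closed orientable irreducible $3$-manifolds whose diffeomorphism groups have finitely generated fundamental groups. Then $\pi_1{\sf Diff}(M)$ is finitely generated \cite{KM}. This applies to $T^3\#T^3$, as ${\sf Diff}_0(T^3)\simeq T^3$. Moreover, diffeomorphism and homeomorphism groups of $3$-manifolds are weakly homotopy equivalent \cite{Smale}. So $\Homeo_0(T^3\#T^3)$ is coarsely simply connected by Corollary \ref{cor:csc}.

In contrast, McCullough \cite{McC} proved that, when $M$ is a connected sum of at least three closed aspherical $3$-manifolds, the image of $\pi_1\Homeo(M)$ in $\pi_1\big(\Map(M,M),{\sf id}\big)$ is not finitely generated. By Proposition \ref{prop:fg}, we then have $A\neq A_r$ for all $r$, and so $\Homeo_0(M)$ is not coarsely simply connected. It remains to observe that a connected double cover of one summand of $T^3\#T^3$ induces a double cover by $T^3\#T^3\#T^3$.
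\end{proof}

The argument for tori shows that the subgroups $A_r$ are all proper, but gives no upper bound on their size. We do not know whether they are finitely generated, and for this reason Theorem \ref{thm:main} requires inverting $2$. In particular, the following is left open.

\begin{question}
Are the groups $\Homeo_0(T^n)$, for $n\geqslant 1$, pairwise non-quasi-isometric?
\end{question}


\begin{thebibliography}{ELPUW18}

\bibitem[Ban97]{Ban} A.~Banyaga, {\em The structure of classical diffeomorphism groups}, Kluwer, 1997.

\bibitem[BFL14]{BFL} A.~Bartels, F.~T.~Farrell and W.~L\"uck, The Farrell--Jones conjecture for cocompact lattices in virtually connected Lie groups, {\em J. Amer. Math. Soc.} 27 (2014), 339--388.

\bibitem[BL12]{BL} A.~Bartels and W.~L\"uck, The Borel conjecture for hyperbolic and CAT(0)-groups, {\em Ann. of Math.} 175 (2012), 631--689.

\bibitem[BP01]{BP} V.~Berestovskii and C.~Plaut, Covering group theory for topological groups, {\em Topology Appl.} 114 (2001), 141--186.

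\bibitem[Bow98]{Bow} B.~H.~Bowditch, Continuously many quasi-isometry classes of $2$-generator groups, {\em Comment. Math. Helv.} 73 (1998), 232--236.

\bibitem[BG23]{BG} R.~Budney and D.~Gabai, On the automorphism groups of hyperbolic manifolds, arXiv:2303.05010.

\bibitem[CH16]{CH} Y.~Cornulier and P.~de la Harpe, {\em Metric geometry of locally compact groups}, European Mathematical Society, 2016.

\bibitem[DK20]{DK} T.~Delabie and A.~Khukhro, Coarse fundamental groups and box spaces, {\em Proc. Roy. Soc. Edinburgh Sect. A} 150 (2020), 1139--1154.

\bibitem[EK71]{EK} R.~D.~Edwards and R.~C.~Kirby, Deformations of spaces of imbeddings, {\em Ann. of Math.} 93 (1971), 63--88.

\bibitem[ELPUW18]{ELPUW} N.-E.~Enkelmann, W.~L\"uck, M.~Pieper, M.~Ullmann and C.~Winges, On the Farrell--Jones conjecture for Waldhausen's $A$-theory, {\em Geom. Topol.} 22 (2018), 3321--3394.

\bibitem[Fed56]{Fed} H.~Federer, A study of function spaces by spectral sequences, {\em Trans. Amer. Math. Soc.} 82 (1956), 340--361.

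\bibitem[Ham74]{Ham} M.-E.~Hamstrom, Homotopy in homeomorphism spaces, TOP and PL, {\em Bull. Amer. Math. Soc.} 80 (1974), 207--230.

\bibitem[Hat78]{Hat} A.~E.~Hatcher, Concordance spaces, higher simple-homotopy theory, and applications, {\em Proc. Sympos. Pure Math.} 32, Part 1 (1978), 3--21.

\bibitem[Hat83]{Smale} A.~E.~Hatcher, A proof of the Smale conjecture, ${\rm Diff}(S^3)\simeq{\rm O}(4)$, {\em Ann. of Math.} 117 (1983), 553--607.

\bibitem[HW73]{HW} A.~E.~Hatcher and J.~Wagoner, {\em Pseudo-isotopies of compact manifolds}, Ast\'erisque 6, 1973.

\bibitem[Hes09]{Hes} L.~Hesselholt, On the Whitehead spectrum of the circle, in {\em Algebraic topology}, Abel Symp. 4, Springer, 2009, 131--184.

\bibitem[HS76]{HS} W.~C.~Hsiang and R.~W.~Sharpe, Parametrized surgery and isotopy, {\em Pacific J. Math.} 67 (1976), 401--459.

\bibitem[Igu88]{Igu} K.~Igusa, The stability theorem for smooth pseudoisotopies, {\em $K$-Theory} 2 (1988), 1--355.

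\bibitem[KM96]{KM} J.~Kalliongis and D.~McCullough, Isotopies of $3$-manifolds, {\em Topology Appl.} 71 (1996), 227--263.

\bibitem[KS77]{KS} R.~C.~Kirby and L.~C.~Siebenmann, {\em Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton University Press, 1977.

\bibitem[MR18]{MR} K.~Mann and C.~Rosendal, Large-scale geometry of homeomorphism groups, {\em Ergodic Theory Dynam. Systems} 38 (2018), 2748--2779.

\bibitem[McC81]{McC} D.~McCullough, Homotopy groups of the space of self-homotopy-equivalences, {\em Trans. Amer. Math. Soc.} 264 (1981), 151--163.

\bibitem[Mil14]{Mil} E.~Militon, Distortion elements for surface homeomorphisms, {\em Geom. Topol.} 18 (2014), 521--614.

\bibitem[PR26]{PR} C.~P\'erez Estrada and C.~Rosendal, Coarse structures on homogeneous spaces, arXiv:2605.23822.

\bibitem[Ros22]{Ros} C.~Rosendal, {\em Coarse geometry of topological groups}, Cambridge Tracts in Mathematics 223, Cambridge University Press, 2022.

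\bibitem[Wal78]{Wal} F.~Waldhausen, Algebraic $K$-theory of topological spaces.~I, {\em Proc. Sympos. Pure Math.} 32, Part 1 (1978), 35--60.

\bibitem[WJR13]{WJR} F.~Waldhausen, B.~Jahren and J.~Rognes, {\em Spaces of PL manifolds and categories of simple maps}, Princeton University Press, 2013.

\end{thebibliography}

\end{document}
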